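\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\G}{\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Consecutive genera and prime genera]{The Drinfeld--Vl\u{a}du\c{t}
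bound along consecutive genera and prime genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\neq 3$ be a prime. We show that the Drinfeld--Vl\u{a}du\c{t}
bound over $\F_{p^2}$ is attained along arbitrarily long runs of
consecutive genera. Over every finite field of square order, it is
attained along arbitrarily long sequences of genera with bounded gaps,
and along a sequence of prime genera. Whether it is attained along all
genera remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth,
projective, geometrically irreducible curve of genus $g$ over $\F_q$.
Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved that
$\limsup_g N_q(g)/g\leq\sqrt q-1$. When $q$ is a square, equality holds
by the work of Ihara \cite{Ihara}; see also Tsfasman, Vl\u{a}du\c{t} and
Zink \cite{TVZ}.

Much less is known about which genera occur in such optimal sequences.
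Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ} proved
that, for square $q$, the lower limit of $N_q(g)/g$ is at least
$(\frac12-o(1))(\sqrt q-1)$ as $q\to\infty$. They asked whether it
equals $\sqrt q-1$, and the question is recalled in the recent preprint
\cite{Abel}. For square $q$, put
$$
\cG_q=\{g\ :\ N_q(g)\geq(\sqrt q-1)(g-1)\},
$$
so that $N_q(g)/g\to\sqrt q-1$ as $g\to\infty$ in $\cG_q$. The familiar
optimal families give thin sets of genera. In a tower the genus grows
geometrically, and the genera of the curves $X_0(N)$ have density zero
\cite{CWZ}. The Maynard--Tao theorem, applied to $X_0(\ell)$ with $\ell$
prime, gives clusters of $k$ elements of $\cG_{p^2}$, but only in
intervals whose length is exponential in $k$.

Our main result is that $\cG_{p^2}$ contains arbitrarily long runs of
consecutive integers for every prime $p\neq3$ (Theorem \ref{thmRuns}).
Hence the bound is attained along every set of genera with bounded gaps,
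and in particular along every arithmetic progression. For an arbitrary
square $q$, we prove that $\cG_q$ contains arbitrarily long sequences
with gaps bounded in terms of $q$ (Theorem \ref{thmGaps}), and that it
contains infinitely many primes (Theorem \ref{thmPrime}). These results
fall short of answering the question in \cite{EHKPWZ}: they rule out
congruence obstructions when $q=p^2\neq9$, but they do not improve the
bound on the lower limit.

The genus of a Shimura curve is a volume term minus a contribution of
the elliptic points. We construct many Shimura curves with exactly the
same volume, whose elliptic points all have order $3$ and number
$1,4,7,\dots$. The volumes are made equal with the help of a theorem of
Iwaniec on primes represented by quadratic polynomials.

Section \ref{SecNot} sets up the notation. Section \ref{SecRed} recalls
Ihara's lower bound for the number of points on reductions of Shimura
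curves. In Section \ref{SecGen} we determine how three changes of level
affect the genus. Section \ref{SecRuns} contains the construction over
$\F_{p^2}$, and Section \ref{SecSq} treats arbitrary squares.

\section{Notation}\label{SecNot}

Let $F$ be a totally real number field of degree $n$, let $F_+^\times$
be its group of totally positive elements, and let $\A_f$ be its ring of
finite adeles. For a finite place $v$ we write $F_v$, $\cO_v$,
$\varpi_v$ and $k_v$ for the completion, its ring of integers, a
uniformizer and the residue field.

Let $B$ be a quaternion division algebra over $F$ which is split at
exactly one real place. Let $\Nr$ be the reduced norm, and let $G$ be
the quotient of the algebraic group $B^\times$ by its center. The
subgroup $G(F)^+$ of classes of totally positive norm acts faithfully on
the upper half-plane $\fh$.

A \emph{level} is a compact open subgroup $K=\prod_vK_v$ of $G(\A_f)$.
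It is \emph{spherical at $v$} if $K_v=\PGL_2(\cO_v)$ for some
isomorphism $B\otimes F_v\cong M_2(F_v)$. The group
$\G_K=G(F)^+\cap K$ is a cocompact Fuchsian group. We denote by $g(K)$
the genus of $\G_K\backslash\fh$, and by $\mu(K)$ its hyperbolic area
divided by $2\pi$. With $\widetilde K$ the inverse image of $K$ in
$(B\otimes\A_f)^\times$, put
$$
C_K=\A_f^\times/F_+^\times\Nr(\widetilde K).
$$
This is a finite group of exponent at most $2$. We use two consequences
of strong approximation; see \cite{Vigneras}, \cite{Voight}.
\begin{enumerate}
\item[(S1)] The reduced norm induces a bijection
$G(F)^+\backslash G(\A_f)/K\to C_K$.
\item[(S2)] If $K$ is spherical at $v$, then the image of $\G_K$ in
$\PGL_2(\cO_v/\varpi_v^e)$ contains the image of
$\SL_2(\cO_v/\varpi_v^e)$.
\end{enumerate}

Let $\cR$ be a maximal order of $B$, and let $\G^1\subset G(F)^+$ be the
image of its group of elements of norm $1$. The area of
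$\G^1\backslash\fh$ divided by $2\pi$ is
\begin{equation}\label{eqVol}
2^{2-n}\,|\zeta_F(-1)|\prod_v(\#k_v-1),
\end{equation}
where $v$ runs over the finite places at which $B$ ramifies. If $F=\Q$
and $B$ has discriminant $D$, then $\G^1$ has
\begin{equation}\label{eqEll}
\prod_{s\mid D}\left(1-\left(\frac{-4}{s}\right)\right)
\quad\text{and}\quad
\prod_{s\mid D}\left(1-\left(\frac{-3}{s}\right)\right)
\end{equation}
elliptic points of orders $2$ and $3$, respectively, and no others. For
both formulas see \cite[Ch.~IV]{Vigneras}.

\section{Reductions of Shimura curves}\label{SecRed}

Let $K$ be spherical at a place $\fp$ with $\#k_\fp=r$. Let $X_K$ be the
canonical model over $F$ of
$G(F)^+\backslash(\fh\times G(\A_f))/K$. We need the following known
facts; see \cite{Morita}, \cite{Carayol}, and \cite{Buzzard} for $F=\Q$.
\begin{enumerate}
\item The curve $X_K$ has good reduction at $\fp$.
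\item Its geometric components are indexed by $C_K$, and the Frobenius
$\phi$ at $\fp$ permutes them through translation by the class of
$\varpi_\fp$.
\item The Hecke correspondence $T$ at $\fp$ acts as $\phi+r\phi^{-1}$ on
the first \'etale cohomology group.
\end{enumerate}
These facts are usually stated for compact open subgroups of
$(B\otimes\A_f)^\times$ which are sufficiently small away from $\fp$.
They pass to $X_K$, which is a quotient of such a curve by a finite
group. No diamond operator occurs in (3), since the center acts
trivially on $X_K$.

The next estimate is due to Ihara \cite{Ihara}. We include its
derivation because our groups have torsion and contain Atkin--Lehner
elements.

\begin{prop}\label{propIhara}
If $K$ is spherical at a place of norm $r$, then $g(K)\in\cG_{r^2}$.
\end{prop}

\begin{proof}
Put $g=g(K)$. By (1) and (2), the component $X=\G_K\backslash\fh$
reduces to a smooth, projective, geometrically irreducible curve $Y$ of
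genus $g$ over $\F_{r^2}$. Let $S=T^2-(r+1)$ be the correspondence
attached to the double coset of $\mathrm{diag}(\varpi_\fp^2,1)$. It is
effective of degree $r^2+r$ and preserves $X$. It does not contain the
diagonal $\Delta$ of $X\times X$, because the double coset does not meet
$K$ and all but countably many points of $\fh$ have trivial stabilizer
in $G(F)^+$.

By (3), $S$ acts on $H^1(X)$ as $\phi^2+r^2\phi^{-2}+(r-1)$. The first
two summands have the same trace, namely $r^2+1-\#Y(\F_{r^2})$. The
Lefschetz formula therefore gives
$$
0\leq S\cdot\Delta=2(r^2+r)-\Tr\bigl(S\mid H^1(X)\bigr)
=2\,\#Y(\F_{r^2})-2(r-1)(g-1).\qedhere
$$
\end{proof}

\section{Genus formulas}\label{SecGen}

\begin{defn}
A level $K$ is \emph{good} if every nontrivial element of finite order
in $\G_K$ has order $3$. In that case $\nu(K)\geq0$ denotes the number
of elliptic points of $\G_K\backslash\fh$.
\end{defn}

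For a good level, the Gauss--Bonnet formula reads
\begin{equation}\label{eqGenus}
g(K)=1+\frac{\mu(K)}2-\frac{\nu(K)}3.
\end{equation}
An element of order $3$ in $G(F)$ is represented by some $\omega\in B$
with $\omega^2+\omega+1=0$. Indeed, if $\gamma$ is any representative,
then $\zeta=\gamma/\bar\gamma$ is a primitive cube root of unity, and
$\gamma\zeta$ lies in $F$ because it is equal to its conjugate. If the
element lies in $\G_K$ and $K$ is spherical at $v$, then
$\omega\in\SL_2(\cO_v)$.

\begin{lem}\label{lemDown}
Let $K$ be good and spherical at $v$. Let $P$ be a subgroup of
$\PGL_2(\cO_v/\varpi_v^e)$ which contains the image of $\G_K$ and acts
on a finite set $\Omega$. Assume that the image of $\SL_2$ is transitive
on $\Omega$, and that each element of order $3$ in $\G_K$ has exactly
$f$ fixed points. Define $K'$ by replacing $K_v$ with the inverse image
of the stabilizer in $P$ of a point of $\Omega$. Then $K'$ is good, and
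$$
\mu(K')=\#\Omega\cdot\mu(K),\qquad\nu(K')=f\cdot\nu(K).
$$
\end{lem}

\begin{proof}
By (S2), $\G_K$ is transitive on $\Omega$, with stabilizer $\G_{K'}$.
The elliptic points above a given elliptic point correspond to the fixed
points on $\Omega$ of its isotropy group.
\end{proof}

\begin{lem}\label{lemUp}
Let $K\subset K'$ be levels with $[K':K]=2$ and $C_K=C_{K'}$. Assume
that $K$ is good and that $\G_{K'}$ has no element of order $2$. Then
$K'$ is good, and
$$
\mu(K')=\mu(K)/2,\qquad\nu(K')=\nu(K)/2.
$$
\end{lem}

\begin{proof}
Let $w\in K'-K$. Its norm is trivial in $C_{K'}=C_K$, so $wK$ meets
$G(F)^+$ by (S1). Thus $[\G_{K'}:\G_K]=2$. All isotropy groups of
$\G_{K'}$ have odd order, so they lie in $\G_K$. Hence $\G_{K'}/\G_K$
acts freely on $\G_K\backslash\fh$.
\end{proof}

Suppose that $K$ is spherical at $v$, and let $e\geq1$. We write
$K^+(v^e)$ for the level obtained by replacing $K_v$ with the group
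generated by
$\left(\begin{smallmatrix}0&1\\ \varpi_v^e&0\end{smallmatrix}\right)$
and the elements of $K_v$ which are upper triangular modulo
$\varpi_v^e$.

\begin{prop}\label{propMod}
Let $K$ be good and spherical at a place $v$ whose norm is a prime
$\ell\geq5$. In each of the following cases there is a good level $K'$,
differing from $K$ only at $v$, with the stated invariants.
\begin{enumerate}
\item[(a)] Let $\ell\equiv1\pmod3$ and $e\geq0$. Assume that $\varpi_v$
is trivial in $C_K$ and that $\G_{K^+(v^{e+1})}$ has no element of order
$2$. Then $K'=K^+(v^{e+1})$ satisfies
$$
\mu(K')=\ell^e\,\frac{\ell+1}2\,\mu(K),\qquad\nu(K')=\nu(K).
$$
\item[(b)] Let $F=\Q$, let $\ell\equiv2\pmod3$, and let $e\geq0$ be
even. Then we can take $K'\subset K$ with
$$
\mu(K')=\ell^e\,\frac{\ell(\ell-1)}2\,\mu(K),\qquad\nu(K')=\nu(K).
$$
\item[(c)] Let $u\geq1$ and $\ell\equiv1\pmod{6u}$. Assume that $u$ is
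odd, or that $\G_K$ maps into $\PSL_2(\F_\ell)$. Then we can take
$K'\subset K$ with
$$
\mu(K')=u\,\frac{\ell(\ell+1)}2\,\mu(K),\qquad\nu(K')=u\,\nu(K).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega$ represent an element of order $3$ in $\G_K$, if there is
one.

(a) Apply Lemma \ref{lemDown} to
$\Omega=\mathbb{P}^1(\cO_v/\varpi_v^{e+1})$, which has $\ell^e(\ell+1)$
elements. The eigenvalues of $\omega$ lie in $\cO_v$ and are distinct
modulo $\varpi_v$, so $f=2$. The resulting level $K''$ has index $2$ in
$K'$. We have $C_{K''}=C_K$, and $C_K=C_{K'}$ by the assumption on
$\varpi_v$. Now apply Lemma \ref{lemUp}.

(b) Put $A=\Z/\ell^j\Z$ with $j=e/2+1$. The group $\GL_2(A)$ acts
transitively by conjugation on the matrices $\theta\in M_2(A)$ of trace
$0$ and determinant $3$, since each of them has a cyclic vector. The
stabilizer $A[\theta]^\times$ has order $\ell^{2j-2}(\ell^2-1)$, and the
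determinant maps it onto $A^\times$. Hence there are
$\ell^{2j-1}(\ell-1)$ such matrices, and $\SL_2(A)$ is transitive on
them.

Let $\Omega$ be the set of pairs $\{\theta,-\theta\}$. As $\omega$ has
odd order, it fixes a pair if and only if it commutes with $\theta$,
that is, if and only if $\theta\in A[\omega]$. In that case
$\theta=y(2\omega+1)$ with $y^2=1$. So $f=1$, and Lemma \ref{lemDown}
applies.

(c) Let $P=\PGL_2(\F_\ell)$ if $u$ is odd, and $P=\PSL_2(\F_\ell)$
otherwise. The diagonal subgroup $H$ of $P$ is cyclic of order divisible
by $3u$, and $[P:H]=\ell(\ell+1)$. Let $H_u$ be the dihedral group
generated by the $u$-th powers in $H$ and by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It has
order $2\#H/u$, so $\Omega=P/H_u$ has $u\ell(\ell+1)/2$ elements. When
$u$ is odd, $H_u$ contains an element of nonsquare determinant. Thus
$\PSL_2(\F_\ell)$ is transitive on $\Omega$ in both cases.

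The elements of order $3$ in $P$ form one conjugacy class, their
centralizers are conjugate to $H$, and exactly two of them lie in $H_u$.
Therefore $f=2\#H/\#H_u=u$, and Lemma \ref{lemDown} applies.
\end{proof}

\section{Consecutive genera}\label{SecRuns}

In this section $F=\Q$. Proposition \ref{propMod}(c) multiplies the
number of elliptic points by $u$, but it also puts a factor $u$ in the
volume. We compensate for this factor using parts (a) and (b) and the
following theorem of Iwaniec \cite{Iwaniec}.

\begin{thm}\label{thmIw}
Let $Q\in\Z[x,y]$ be a polynomial of degree $2$ which is irreducible
over $\Q$, whose coefficients have no common factor, and whose two
partial derivatives are linearly independent. If $Q$ represents
arbitrarily large odd numbers, then it represents infinitely many
primes.
\end{thm}

\begin{lem}\label{lemPrimes}
Let $b\equiv1\pmod3$ and $N\equiv0\pmod6$ be positive integers. There
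are infinitely many primes $\ell\equiv1\pmod3$ of the form $\ell=2bm-1$,
where $m$ is coprime to $N$ and every prime $s\equiv2\pmod3$ occurs in
$m$ with even exponent.
\end{lem}

\begin{proof}
Choose $x_0$ such that $x_0(2bx_0^2-1)$ is coprime to $N$. This is
possible: modulo $2$ and $3$ take $x_0=1$, and modulo a larger prime one
of the values $1$ and $2$ will do. Put
$$
m=(Nx+x_0)^2+3N^2y^2,\qquad Q=2bm-1.
$$
A prime dividing all coefficients of $Q$ would divide both $2bN$ and
$2bx_0^2-1$, which is impossible. The conic $Q=0$ is nondegenerate, and
all values of $Q$ are odd. Hence Theorem \ref{thmIw} applies. We have
$m\equiv x_0^2\pmod N$, so $m$ is coprime to $N$ and
$Q\equiv1\pmod3$. Finally, $m$ is a norm from $\Q(\sqrt{-3})$, so inert
primes occur in it with even exponent.
\end{proof}

\begin{thm}\label{thmRuns}
Let $p\neq3$ be a prime and let $k\geq1$. There are infinitely many
integers $g$ such that $g,g-1,\dots,g-k+1$ all belong to $\cG_{p^2}$.
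\end{thm}

\begin{proof}
\emph{Choice of primes.} Let $u$ run over $1,4,\dots,3k-2$, and let $U$
be the product of these numbers. For each $u$ in turn, Lemma
\ref{lemPrimes} gives a prime $\ell_u\equiv1\pmod3$ with
\begin{equation}\label{eqLu}
u\,\frac{\ell_u+1}2=Um_u.
\end{equation}
Here we take $N$ to be $6p$ times the product of the primes $\ell_{u'}$
already chosen, and we take $\ell_u$ larger than $p$ and than all
$m_{u'}$ already chosen. Put $m=\prod_um_u$ and $L=\prod_u\ell_u$. Then
$m$ is coprime to $6pL$. Let $\Sigma$ be the set of primes
$s\equiv1\pmod3$ dividing $mL$.

By Dirichlet's theorem, there are primes $\lambda>p$ and $t>p$ with
$$
\lambda\equiv1\pmod{12\,UmL},\qquad t\equiv5\pmod{12},\qquad
t\equiv1\pmod{\lambda mL}.
$$
By quadratic reciprocity, $-1$ and all primes in $\Sigma$ are squares
modulo $t$. Likewise, all primes in $\Sigma\cup\{t\}$ are squares modulo
$\lambda$. Let $B$ be the quaternion algebra of discriminant $3t$.

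\emph{Absence of involutions.} Every level $K$ considered below has the
following property: for each prime $s\notin\Sigma\cup\{t\}$, the group
$K_s$ lies in the image of $(\cR\otimes\Z_s)^\times$. So each element of
$\G_K$ has a representative $\gamma\in B^\times$ whose norm $d$ is a
product of distinct primes from $\Sigma\cup\{t\}$, possibly empty. In
particular, $\G_K$ maps into $\PSL_2(\F_\lambda)$.

If such an element had order $2$, then $\gamma^2=-d$, and $\Q(\sqrt{-d})$
would embed in $B$. If $t\nmid d$, then $t$ splits in this field. If
$t\mid d$, then $-d\equiv1\pmod3$, so $3$ splits in it. Both cases are
impossible, since $B$ ramifies at $3$ and $t$. Thus $\G_K$ has no
element of order $2$.

\emph{The levels.} Let $K^1$ be the image of
$(\cR\otimes\widehat\Z)^\times$ in $G(\A_f)$. Then $\G_{K^1}=\G^1$ and
$C_{K^1}$ is trivial. By \eqref{eqVol} and \eqref{eqEll}, $K^1$ is good,
with $\mu(K^1)=(t-1)/3$ and $\nu(K^1)=2$. Enlarge its component at $t$
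to the compact group $G(\Q_t)$, in which it has index $2$. By Lemma
\ref{lemUp}, this gives a good level $K^0$ with
$$
\mu(K^0)=\frac{t-1}6,\qquad\nu(K^0)=1.
$$

Now fix $u$. For each prime $s\mid m$, let $e_s$ be the exponent of $s$
in $m/m_u$; it is even when $s\equiv2\pmod3$. Starting from $K^0$, apply
Proposition \ref{propMod} in the following order:
\begin{enumerate}
\item part (a) at $\ell_u$, with $e=0$;
\item part (a) at each $s\mid m$ with $s\equiv1\pmod3$, with $e=e_s$;
\item part (b) at each $s\mid m$ with $s\equiv2\pmod3$, with $e=e_s$;
\item part (c) at $\lambda$, with the given $u$.
\end{enumerate}
The primes involved are distinct, and none of them divides $6pt$. The
group $C_K$ stays trivial during the first two steps, and the remaining
hypotheses were checked above. We obtain a good level $K(u)$, spherical
at $p$, with $\nu(K(u))=u$. Put
$$
R=\prod_{\substack{s\mid m\\ s\equiv1\ (3)}}\frac{s+1}2
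\prod_{\substack{s\mid m\\ s\equiv2\ (3)}}\frac{s(s-1)}2.
$$
Using \eqref{eqLu}, we find
\begin{align*}
\mu(K(u))&=\frac{t-1}6\cdot\frac{\ell_u+1}2\cdot\frac m{m_u}\,R\cdot
u\,\frac{\lambda(\lambda+1)}2\\
&=\frac{t-1}6\cdot UmR\cdot\frac{\lambda(\lambda+1)}2,
\end{align*}
which does not depend on $u$. By \eqref{eqGenus},
$$
g(K(3i+1))=g(K(1))-i\qquad(0\leq i<k).
$$
All these genera lie in $\cG_{p^2}$ by Proposition \ref{propIhara}. They
tend to infinity with $t$.
\end{proof}

\begin{cor}\label{corAP}
Let $p\neq3$ be a prime, and let $E$ be an infinite set of positive
integers with bounded gaps, for example an arithmetic progression. Then
$$
\limsup_{g\in E}\frac{N_{p^2}(g)}g=p-1.
$$
\end{cor}

\begin{proof}
By Theorem \ref{thmRuns}, the set $E\cap\cG_{p^2}$ is infinite, which
gives the lower bound. The upper bound is that of \cite{DV}.
\end{proof}

\section{Arbitrary square fields}\label{SecSq}

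Let $q=r^2$, where $r=p^h$ and $p$ is any prime. Put $M_0=p^{3h}-1$. The
class of $p$ has order $3h$ in $(\Z/M_0\Z)^\times/\{\pm1\}$, because
$0<p^j\pm1<M_0$ for $0<j<3h$. This group is the Galois group of the
maximal real subfield of $\Q(\zeta_{M_0})$. Let $F$ be the subfield
fixed by the class of $p^h$. It is totally real and has a place $\fp$ of
norm $r$.

Put $M=6M_0$. A prime $\ell\equiv1\pmod M$ is different from $p$ and
splits completely in $F$. For each such $\ell$ we fix a place $v(\ell)$
above it.

In place of Theorem \ref{thmIw} we use the Maynard--Tao theorem for
linear forms \cite{Maynard}.

\begin{thm}\label{thmMT}
There is an absolute constant $k_0$ with the following property. Let
$L_i(y)=a_iy+b_i$, $1\leq i\leq k_0$, be distinct polynomials with
positive integer coefficients, and assume that no prime divides
$\prod_iL_i(y)$ for all $y\in\Z$. Then there are $i<j$ such that
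$L_i(y)$ and $L_j(y)$ are both prime for infinitely many $y\geq1$.
\end{thm}

For a finite set $A$ of primes, put $\pi(A)=\prod_{\ell\in A}(\ell+1)/2$.
Consider positive integers $u,u'\equiv1\pmod M$. Write $u\sim u'$ if,
for every $z$, there are finite sets $A,A'$ of primes
$\ell\equiv1\pmod M$, all larger than $z$, such that
$u\,\pi(A)=u'\,\pi(A')$. This is an equivalence relation; for
transitivity, realize the two given relations with disjoint sets of
primes.

The next lemma is a variant of Elliott's theorem that the shifted primes
generate a subgroup of finite index in the positive rationals
\cite{Elliott}. The Maynard--Tao theorem has also been used to relate
values of Euler's function, by Ford and Konyagin \cite{FK}.

\begin{lem}\label{lemClasses}
The relation $\sim$ has fewer than $k_0$ classes. If $u_1,\dots,u_k$ lie
in one class, then for every $z$ there are finite sets $S_1,\dots,S_k$
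of primes $\ell\equiv1\pmod M$, all larger than $z$, such that
$u_i\,\pi(S_i)$ is independent of $i$.
\end{lem}

\begin{proof}
Given distinct $u_1,\dots,u_{k_0}\equiv1\pmod M$, put
$L_i(y)=2u_i(My+1)-1$. All values are congruent to $1$ modulo $M$.
Modulo a prime not dividing $M$, all $L_i$ take the value $-1$ when
$My+1\equiv0$. So Theorem \ref{thmMT} applies. Since
$u_i(L_j+1)=u_j(L_i+1)$, we get $u_i\sim u_j$ for some $i<j$.

For the second claim, choose for $2\leq i\leq k$ sets $A_i,A_i'$ of such
primes with $u_i\pi(A_i)=u_1\pi(A_i')$, in such a way that the sets
$A_i\cup A_i'$ are pairwise disjoint. Take
$S_1=\bigcup_{j\geq2}A_j'$, and $S_i=(S_1-A_i')\cup A_i$ for $i\geq2$.
\end{proof}

\begin{thm}\label{thmGaps}
For every square $q$ there is a constant $d$ such that, for every $k$,
the set $\cG_q$ contains integers $g_1>\dots>g_k$ with
$g_i-g_{i+1}\leq d$ for all $i<k$. In particular, $\cG_q$ has positive
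upper Banach density.
\end{thm}

\begin{proof}
Let $B$ be ramified at all real places but one, and at a nonempty set of
finite places different from $\fp$ and inert in $F(\sqrt{-3})$. Then $B$
contains a primitive cube root of unity $\omega$, and we choose the
maximal order $\cR$ to contain it. Fix a place $v_0\neq\fp$ which is
split in $B$, is unramified over $\Q$, and has residue characteristic at
least $5$.

Let $K^0$ be the level whose component at $v\neq v_0$ is the image of
$\cR_v^\times$, and whose component at $v_0$ is the inverse image of the
subgroup of $\PGL_2(k_{v_0})$ generated by $\omega$. The kernel of
reduction at $v_0$ is torsion-free. Hence every level with this
component at $v_0$ is good.

Let $\cL$ be the set of primes $\ell\equiv1\pmod M$ such that $K^0$ is
spherical at $v(\ell)$. The classes of $\varpi_{v(\ell)}$, $\ell\in\cL$,
generate a subgroup of the finite group $C_{K^0}$. Choose a finite
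subset $\cL_0\subset\cL$ which already generates this subgroup. For each
$\ell\in\cL_0$, apply to $K^0$ the operation $K\mapsto K^+(v(\ell))$,
using a basis in which $\omega$ is diagonal. Call the resulting level
$K^*$. It is good, and $\nu:=\nu(K^*)\geq1$ because $\G_{K^*}$ contains
the class of $\omega$. Moreover, $\varpi_{v(\ell)}$ is trivial in
$C_{K^*}$ for every $\ell\in\cL$.

By Brown's lemma \cite{Brown}, in any finite partition of the natural
numbers some class contains arbitrarily long sequences with uniformly
bounded gaps. By Lemma \ref{lemClasses}, there is therefore a constant
$d_0$ such that, for every $k$, we can find equivalent integers
$u_1<\dots<u_k$ with $u_{i+1}-u_i\leq d_0$. Choose sets
$S_i\subset\cL-\cL_0$ as in that lemma. Choose also a prime
$\lambda\in\cL$ outside $\cL_0$ and all the $S_i$, with
$\lambda\equiv1\pmod{Mu_1\cdots u_k}$.

Starting from $K^*$, apply Proposition \ref{propMod}(a) with $e=0$ at
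$v(\ell)$ for each $\ell\in S_i$. These steps do not change $C_K$. Then
apply part (c) at $v(\lambda)$ with the odd number $u_i$. The resulting
level is spherical at $\fp$, and by \eqref{eqGenus} its genus is
$$
g_i=1+\frac{\mu(K^*)}2\cdot\frac{\lambda(\lambda+1)}2\cdot
u_i\,\pi(S_i)-\frac{\nu u_i}3.
$$
The middle term does not depend on $i$, so
$0<g_i-g_{i+1}\leq\nu d_0/3$. By Proposition \ref{propIhara}, each $g_i$
lies in $\cG_q$.
\end{proof}

For the last theorem we let the discriminant of $B$ vary. Optimal
sequences with varying discriminant were obtained by Papikian
\cite{Papikian} for modular curves of $\mathcal{D}$-elliptic sheaves.

\begin{thm}\label{thmPrime}
For every square $q$, the set $\cG_q$ contains infinitely many primes.
\end{thm}

\begin{proof}
The classes in $F^\times/F^{\times2}$ with even valuation at every finite
place form a finite group. By Chebotarev's theorem, we can choose a
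finite nonempty set $V$ of places such that each nontrivial class in
this group is a nonsquare in $F_v$ for some $v\in V$. We take the places
in $V$ different from $\fp$, unramified over $\Q$, and of residue
characteristic at least $5$. Fix one more finite place
$v_1\notin V\cup\{\fp\}$.

For a large prime $\ell\equiv1\pmod M$, let $B_\ell$ be the algebra
ramified at all real places but one, at $v(\ell)$, and also at $v_1$ if
$n$ is odd. Let $K(\ell)$ be the level whose component at $v\notin V$ is
the image of $\cR_v^\times$, and whose component at $v\in V$ is the
kernel of $\PGL_2(\cO_v)\to\PGL_2(k_v)$.

The norm of an element of $\G_{K(\ell)}$ has even valuation everywhere
and is a square at the places in $V$. So it is a square in $F$, and the
element has a representative of norm $1$, which necessarily lies in
$\cR$. Thus $\G_{K(\ell)}$ is the kernel of
$\G^1\to\prod_{v\in V}\PSL_2(k_v)$. This map is surjective by strong
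approximation, and its kernel is torsion-free. By \eqref{eqVol},
$$
\frac{\mu(K(\ell))}2=\frac ab\,(\ell-1),\qquad\nu(K(\ell))=0,
$$
where $a$ and $b$ are positive integers independent of $\ell$.

Choose distinct primes
$\lambda_1,\dots,\lambda_{k_0}\equiv1\pmod{Mab}$ which do not lie below
$V\cup\{v_1\}$, and put
$$
a_j=\prod_{i=1}^j\left(a\,\frac{\lambda_i(\lambda_i+1)}2\right),
\qquad L_j(y)=a_jMy+1.
$$
Since $L_j(0)=1$, Theorem \ref{thmMT} gives indices $i<j$ and
arbitrarily large $y$ for which $\ell=L_i(y)$ and $L_j(y)$ are both
prime. Starting from $K(\ell)$, apply Proposition \ref{propMod}(c) at
$v(\lambda_{i+1})$ with $u=b$, and at
$v(\lambda_{i+2}),\dots,v(\lambda_j)$ with $u=a$. This is allowed
because all the groups involved lie in $\G^1$. The volume is multiplied
by $(b/a)(a_j/a_i)$, so the resulting level has genus
$$
1+\frac{a_j}{a_i}\,(\ell-1)=L_j(y).
$$
It is spherical at $\fp$. Hence the prime $L_j(y)$ belongs to $\cG_q$ by
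Proposition \ref{propIhara}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thmRuns} starts from a group with a single
elliptic point, and it uses the ramification of $B$ at $3$ to exclude
involutions. This is why it omits $p=3$. Over the field $F$ of this
section we do not control the number $\nu$ of elliptic points of the
initial group, which is one source of the constant $d$ in Theorem
\ref{thmGaps}. We do not know whether $d=1$ is possible for every square
$q$.
\end{rem}

\end{document}
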